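\documentclass[a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A Short Proof of the Hydrodynamic Limit of\\ Trimmed Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
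\maketitle

\begin{abstract}
In trimmed branching Brownian motion, $n$ particles diffuse on the line with a bounded measurable drift~$b$, and every birth causes a death in a fullest cell of a grid of mesh~$\eps$. Atar, Mytnik and Schickentanz proved that, along some sequence $\eps_n\to0$, the system converges to the unique solution of the free obstacle problem
$$\partial_tu=\tfrac12\partial_{xx}u-\partial_x(bu)+u-\beta,$$
in which $\beta$ removes mass at unit rate from the maximizers of~$u$. We give a short proof of their theorem. We solve the linear equation whose sink is the removal measure of the particle system, and show that the solution nearly satisfies the complementarity condition. One energy estimate then gives existence, uniqueness and convergence, without a tightness argument or an iterated limit. The proof applies to every null sequence with $n\eps_n^2\to\infty$ and yields a rate.
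\end{abstract}

\section{Introduction and Main Results}

This note concerns a population of diffusing and branching particles whose size is held constant by deaths in the most crowded places. The selection rule was introduced for random walks by Atar, Mytnik and Wolansky~\cite{AMW}. Atar, Mytnik and Schickentanz~\cite{AMS} studied Brownian particles on the line and found the hydrodynamic limit for every bounded measurable drift. Our purpose is to give a simpler proof of their result.

The idea is that the model is linear once the removal measure is known. We therefore insert the random removal measure of the $n$-particle system into the macroscopic equation. The outcome is a continuous function that solves the equation exactly, and whose difference from the empirical measure is noise of order $n^{-1/2}$. The only property of the limit problem that it satisfies merely approximately is that removal takes place at the maximum. The error in this property turns out to control the distance between any two such functions.

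\subsection*{The Particle System}
Throughout, $b:\R\to\R$ is bounded and Borel, and $\mu_0$ is a probability measure with a density $u_0$ in the space $\CC_0$ of continuous functions on $\R$ that vanish at infinity. The equation
\begin{equation}\label{eqn:SDE}
\mathrm dY(t)=b(Y(t))\D t+\mathrm dW(t)
\end{equation}
has a unique strong solution from every starting point~\cite{Ver80}. Its transition semigroup is denoted by $(P_t)_{t\ge0}$.

Given $n\in\N$ and $\eps>0$, divide the line into the cells $I_k=[\eps k,\eps(k+1))$, $k\in\Z$. A particle is called \emph{eligible} if no cell holds more particles than its own. The particles $X_1,\dots,X_n$ start from independent positions with law~$\mu_0$. An independent Poisson clock of rate $n$ rings at times $\tau_1<\tau_2<\cdots$. Between rings the particles follow~\eqref{eqn:SDE}, driven by independent Brownian motions $W_1,\dots,W_n$. At time $\tau_l$, we use fresh randomness to draw two labels independently and uniformly: $j$ from all labels, and $i$ from those eligible at time $\tau_l-$. Particle $i$ then jumps to $X_j(\tau_l-)$. This represents the branching of $j$ and the removal of $i$; the case $i=j$ is permitted.

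In~\cite{AMS} these dynamics are realized by thinning a Poisson random measure. The accepted points arrive at rate $n$ in every configuration and their labels are distributed as above, so the law of the process is the same. Only the law matters here, because all our limits are deterministic.

\subsection*{Empirical and removal measures}
Write $\MM_1$ for the probability measures on $\R$ with the weak topology. Write $\MM_{\nearrow1}$ for the measures $\beta$ on $[0,\infty)\times\R$ with $\beta([0,T]\times\R)=T$ for all $T$, where convergence means weak convergence on each strip $[0,T]\times\R$. Such a measure has the form $\beta_t(\mathrm dx)\D t$ with $\beta_t\in\MM_1$. If $S_t$ is the set of labels eligible at time $t-$, the empirical measure and the removal measure are
$$
\mu^{n,\eps}_t=\frac1n\sum_{i=1}^n\delta_{X_i(t)},\qquad
\beta^{n,\eps}_t=\frac1{|S_t|}\sum_{i\in S_t}\delta_{X_i(t-)},\qquad
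\beta^{n,\eps}=\beta^{n,\eps}_t(\mathrm dx)\D t .
$$
The pair $(\mu^{n,\eps},\beta^{n,\eps})$ takes values in $\DD([0,\infty),\MM_1)\times\MM_{\nearrow1}$, with the $J_1$ topology on the first factor.

\subsection*{The free obstacle problem}
We write $u_t=u(t,\cdot)$ and $\la f,\nu\ra=\int f\D\nu$, and we identify a function with the measure of which it is the density. Set $A\varphi=\frac12\varphi''+b\varphi'+\varphi$. For $u$ continuous, and bounded on every strip, let $\BB^u$ consist of those $\beta\in\MM_{\nearrow1}$ that give no mass to $\{(t,x):u(t,x)<\|u_t\|_\infty\}$. A pair $(u,\beta)$ is a \emph{solution} of
\begin{equation}\label{eqn:PDE}
\dot u=\tfrac12u''-(bu)'+u-\beta,\qquad u(0,\cdot)=u_0,\qquad\beta\in\BB^u,
\end{equation}
if it satisfies the complementarity condition $\beta\in\BB^u$ and the linear equation
\begin{equation}\label{eqn:weak}
\la\varphi,u_t\ra=\la\varphi,\mu_0\ra+\int_0^t\la A\varphi,u_s\ra\D s-\int_{[0,t]\times\R}\varphi(x)\D\beta(s,x),
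\qquad t\ge0,\ \varphi\in\CC_c^\infty(\R).
\end{equation}
The solution class $\UU$ of~\cite{AMS} consists of the continuous $u:[0,\infty)\times\R\to\R$ such that
$$
\lim_{R\to\infty}\,\sup_{t\le T}\Big(\sup_{|x|>R}|u(t,x)|+\int_{|x|>R}u(t,x)^2\D x\Big)=0\qquad\text{for all }T\ge0 .
$$

\subsection*{Main Results}
The next theorem contains \cite[Theorem~1]{AMS}. There, convergence is obtained along one unspecified null sequence and without a rate.

\begin{thm}\label{thm:1}
Problem~\eqref{eqn:PDE} has exactly one solution $(u,\beta)$ in $\UU\times\MM_{\nearrow1}$, and $\mu_t(\mathrm dx)=u(t,x)\D x$ defines a path $\mu\in\CC([0,\infty),\MM_1)$. If $\eps_n\to0$ and $n\eps_n^2\to\infty$, then
$$(\mu^{n,\eps_n},\beta^{n,\eps_n})\longrightarrow(\mu,\beta)\quad\text{in probability in }\DD([0,\infty),\MM_1)\times\MM_{\nearrow1}.$$
Moreover, for $T>0$ and $\varphi\in\CC_c^\infty(\R)$ there is a constant $C_\varphi$, independent of $n$, such that
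\begin{equation}\label{eqn:rate}
\E\sup_{t\le T}\bigg[\la\varphi,\mu^{n,\eps_n}_t-\mu_t\ra^2+\Big(\int_0^t\la\varphi,\beta_s^{n,\eps_n}-\beta_s\ra\D s\Big)^2\bigg]\le C_\varphi r_n,
\qquad r_n:=\sqrt{\eps_n}+\frac1{\eps_n\sqrt n}.
\end{equation}
\end{thm}

For instance, $\eps_n=n^{-1/3}$ gives $r_n=2n^{-1/6}$. We do not claim that the rate or the condition on $\eps_n$ is sharp. The solution of the inverse problem in \cite[Theorem~2]{AMS} extends to the same cell sizes. The formulas below are taken from there.

\begin{thm}\label{thm:2}
Let $\nu\in\MM_1$ be carried by $[x_-,x_+]$ and have distribution function $V$. Put $c=(\sqrt2+x_+-x_-)^{-1}$ and $u_0(x)=c\exp(-\sqrt2\operatorname{dist}(x,[x_-,x_+]))$. Let $b=\sqrt2$ on $(-\infty,x_-)$, $b=-\sqrt2$ on $[x_+,\infty)$, and
$$b(x)=x-\frac{x_++x_-}2+\frac{1-2V(x)}{2c},\qquad x\in[x_-,x_+).$$
Then the solution in Theorem~\ref{thm:1} is given by $u_t=u_0$ and $\beta_t=\nu$.
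\end{thm}

\subsection*{Related work}
When the leftmost particle is removed at each branching, the hydrodynamic limit is a free boundary problem~\cite{DFPS19,BBP19}. The description of selection by a removal measure and a complementarity condition was developed in~\cite{Ata25}.

Both~\cite{AMW} and~\cite{AMS} argue by compactness and uniqueness. The proof in~\cite{AMS} couples the system with a branching diffusion to obtain tightness and, with a Gaussian bound on the transition density, bounded limit densities. It identifies the limit points as $n\to\infty$ for fixed $\eps$, proves that their densities are equicontinuous, and carries the selection rule through this limit and through a second limit $\eps\to0$. A diagonal argument then produces $(\eps_n)$. We need none of these steps. Our only use of compactness is to extract a vague limit from a deterministic sequence of measures.

Several of our ingredients are borrowed. The monotonicity of $u\mapsto\BB^u$ is the basis of the uniqueness proof in \cite[Section~5]{AMW}, and a bounded drift is absorbed into the dissipation in \cite[Section~5]{AMS}. Proposition~\ref{prop:stab} is their computation with an error term retained. Working in $L^2_{\rm loc}([0,\infty),H^1)$ was suggested in \cite[Problem~1.10]{AMW}. Duhamel formulas involving the removal measure appear in both papers, where they are applied after the limit $n\to\infty$. Showing that approximate solutions form a Cauchy sequence is customary for monotone operators~\cite{Bre73}. The martingale argument in Proposition~\ref{prop:noise} follows the usual analysis of Moran and Fleming--Viot systems~\cite{DM00,Vil14}. See also~\cite{BC21} for a law of large numbers based on a mild equation at fixed~$n$. What we add is the comparison function built from $\beta^{n,\eps}$, together with the use of its error in the complementarity condition.

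\subsection*{Outline}
Section~\ref{sec:prelim} treats the linear equation and derives Theorem~\ref{thm:2} from Theorem~\ref{thm:1}. Section~\ref{sec:noise} compares the empirical measure with the solution of the linear equation. Section~\ref{sec:stab} contains the energy estimate. In Section~\ref{sec:final} we bound the error in the complementarity condition and prove Theorem~\ref{thm:1}. No result of~\cite{AMS} or~\cite{AMW} is assumed.

\section{Preliminaries and Proof of Theorem~\ref{thm:2}}\label{sec:prelim}

Let $T>0$ be arbitrary and put $K=\|b\|_\infty$. Constants $C$ depend only on $T$, $K$ and $\|u_0\|_2$, which is finite because $u_0$ is a bounded probability density. Constants $C_\varphi$ may also depend on $\varphi$. The norm $\|\cdot\|_\infty$ is the supremum over all points. With the unitary Fourier transform, the Sobolev norms are $\|f\|_{H^{\pm1}}=\|(1+\xi^2)^{\pm1/2}\hat f\|_2$. Recall that $H^1\subseteq\CC_0$ on the line, with
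\begin{equation}\label{eqn:sob}
\|f\|_\infty\le\|f\|_{H^1},\qquad|f(x)-f(y)|\le|x-y|^{1/2}\|f'\|_2 .
\end{equation}
We use the separable Banach spaces $\EE=\CC_0\cap L^2$ and $\VV_T=\CC([0,T],L^2)\cap L^2([0,T],H^1)$, normed by
$$\|f\|_\EE=\|f\|_\infty+\|f\|_2,\qquad\|w\|_{\VV_T}^2=\sup_{t\le T}\|w_t\|_2^2+\int_0^T\|w_t\|_{H^1}^2\D t .$$
The functions in a compact subset of $\EE$ have uniformly small tails, so $\CC([0,\infty),\EE)\subseteq\UU$. The semigroup of standard Brownian motion is denoted by $(Q_t)_{t\ge0}$.

The first lemma collects standard facts on the heat equation (cf.~\cite[Chapter~3]{LM72}). We include a proof.

\begin{lem}\label{lem:heat}
Let $w:[0,T]\to L^2$ and $F:[0,T]\to H^{-1}$ be bounded and measurable, with $w_0\in\EE$ and
$$\la\varphi,w_t-w_0\ra=\int_0^t\big(\tfrac12\la\varphi'',w_s\ra+\la\varphi,F_s\ra\big)\D s,\qquad t\le T,\ \varphi\in\CC_c^\infty(\R).$$
Then $w\in\CC([0,T],\EE)\cap\VV_T$, and
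\begin{align}
\int_0^T\|w_s'\|_2^2\D s&\le2\|w_0\|_2^2+\int_0^T\big(\|w_s\|_2^2+4\|F_s\|_{H^{-1}}^2\big)\D s,\label{eqn:grad}\\
\|w_t\|_2^2+\int_0^t\|w_s'\|_2^2\D s&=\|w_0\|_2^2+2\int_0^t\la w_s,F_s\ra\D s,\qquad t\le T.\label{eqn:energy}
\end{align}
\end{lem}

\begin{proof}
The hypothesis is an identity in $H^{-2}$. Hence, for each $t$, we have $\hat w_t=\hat w_0+\int_0^t(\hat F_s-\frac12\xi^2\hat w_s)\D s$ for a.e.~$\xi$. Take the right side as the version of $\hat w_t$. For a.e.~$\xi$, the function $t\mapsto\hat w_t(\xi)$ then solves a scalar linear ODE. Setting $F=0$ outside $[0,T]$, we get
\begin{equation}\label{eqn:fourier}
|\hat w_t|^2+\int_0^t\xi^2|\hat w_s|^2\D s=|\hat w_0|^2+2\operatorname{Re}\int_0^t\overline{\hat w_s}\,\hat F_s\D s,
\qquad
\hat w_t=\e^{-t\xi^2/2}\hat w_0+\int_0^T\e^{-r\xi^2/2}\hat F_{t-r}\D r .
\end{equation}
In the first identity, use $2|\hat w_s\hat F_s|\le\frac12(1+\xi^2)|\hat w_s|^2+2(1+\xi^2)^{-1}|\hat F_s|^2$, move the term $\frac12\xi^2|\hat w_s|^2$ to the left, and integrate over $\xi$. This gives~\eqref{eqn:grad}. The identity itself may now be integrated over $\xi$, which gives~\eqref{eqn:energy}.

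For $G\in H^{-1}$ and $0<r\le T$, put $k_r(\xi)=(1+\xi^2)^{1/2}\e^{-r\xi^2/2}$. The Cauchy--Schwarz inequality yields
$$\|Q_rG\|_\EE\le\|\widehat{Q_rG}\|_1+\|\widehat{Q_rG}\|_2\le(\|k_r\|_2+\|k_r\|_\infty)\|G\|_{H^{-1}}\le Cr^{-3/4}\|G\|_{H^{-1}},$$
and $Q_rG\in\CC_0$ by the Riemann--Lebesgue lemma. The second identity in~\eqref{eqn:fourier} therefore says that $w_t=Q_tw_0+v_t$, where the integral $v_t=\int_0^TQ_rF_{t-r}\D r$ converges in $\EE$. The map $t\mapsto Q_tw_0$ is continuous in $\EE$. Since $r^{-3/4}\in L^{5/4}(0,T)$, H\"older's inequality gives
$$\|v_t-v_s\|_\EE\le C\Big(\int_\R\|F_{t-r}-F_{s-r}\|_{H^{-1}}^5\D r\Big)^{1/5}.$$
This tends to $0$ as $s\to t$, because translations are continuous in $L^5(\R,H^{-1})$.
\end{proof}

Call $(u,\beta)$ \emph{admissible} if $\beta\in\MM_{\nearrow1}$, the map $u:[0,\infty)\to L^2$ is measurable and locally bounded, and~\eqref{eqn:weak} holds. Neither positivity nor complementarity is required. Every solution of~\eqref{eqn:PDE} in $\UU\times\MM_{\nearrow1}$ is admissible. For an admissible pair, Lemma~\ref{lem:heat} applies to $w=u$ with
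\begin{equation}\label{eqn:F}
\la\varphi,F_s\ra=\la b\varphi'+\varphi,u_s\ra-\la\varphi,\beta_s\ra,\quad\varphi\in H^1,
\qquad\|F_s\|_{H^{-1}}\le(K+1)\|u_s\|_2+1,
\end{equation}
where the bound follows from~\eqref{eqn:sob}. Thus $u\in\VV_T$ for all $T$. Choosing the continuous version of each $u_t$, as we always do, we also have $u\in\CC([0,\infty),\EE)\subseteq\UU$.

Next we solve~\eqref{eqn:weak} for a prescribed $\beta\in\MM_{\nearrow1}$. Define finite signed measures $u_t^\beta$ by
\begin{equation}\label{eqn:ubeta}
\la f,u^\beta_t\ra=\e^t\la P_tf,\mu_0\ra-\int_0^t\e^{t-s}\la P_{t-s}f,\beta_s\ra\D s,\qquad f\text{ bounded and Borel}.
\end{equation}

\begin{lem}\label{lem:linear}
The measures $u_t^\beta$ have densities, the pair $(u^\beta,\beta)$ is admissible, and $\|u^\beta\|_{\VV_T}\le C$. For bounded Borel $f$,
\begin{equation}\label{eqn:mild}
\la f,u_t^\beta\ra=\la P_tf,\mu_0\ra+\int_0^t\la P_{t-s}f,u_s^\beta-\beta_s\ra\D s .
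\end{equation}
\end{lem}

\begin{proof}
By Girsanov's theorem, $P_tf(x)=\E[f(x+W(t))Z_t]$, where $Z$ is the stochastic exponential of $\int b(x+W)\D W$. As $\E Z_t^2\le\e^{K^2t}$, the Cauchy--Schwarz inequality gives $(P_tf)^2\le\e^{K^2t}Q_t(f^2)$. Consequently,
$$\|P_tf\|_2\le C\|f\|_2,\qquad\|P_tf\|_\infty\le Ct^{-1/4}\|f\|_2,\qquad0<t\le T .$$
Apply the first bound to the first term of~\eqref{eqn:ubeta}, and the second bound to the second term. We find $|\la f,u_t^\beta\ra|\le C\|f\|_2$, so $u_t^\beta$ has a density with $\|u_t^\beta\|_2\le C$ for $t\le T$.

For $\varphi\in\CC_c^\infty(\R)$, It\^o's formula gives $\e^{t-s}P_{t-s}\varphi=\varphi+\int_s^t\e^{r-s}P_{r-s}A\varphi\D r$. Substituting this in both terms of~\eqref{eqn:ubeta} and using Fubini's theorem, we obtain~\eqref{eqn:weak}. So the pair is admissible, and~\eqref{eqn:grad} and~\eqref{eqn:F} bound $\|u^\beta\|_{\VV_T}$. Finally, \eqref{eqn:ubeta} and the semigroup property give
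$$\int_0^t\la P_{t-s}f,u_s^\beta\ra\D s=(\e^t-1)\la P_tf,\mu_0\ra-\int_0^t(\e^{t-r}-1)\la P_{t-r}f,\beta_r\ra\D r,$$
which is~\eqref{eqn:mild}.
\end{proof}

Granting Theorem~\ref{thm:1}, the stationary result reduces to an identity between distribution functions.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $U$ be the distribution function of the Lipschitz probability density $u_0$. To the left of $x_-$, we have $\frac12u_0'=U=u_0/\sqrt2$ and $V=0$. To the right of $x_+$, we have $-\frac12u_0'=1-U=u_0/\sqrt2$ and $V=1$. In between, $u_0=c$ and $U(x)=\frac12+c(x-\frac{x_++x_-}2)$. In all three regions,
$$\tfrac12u_0'-bu_0+U=V .$$
Differentiating in the sense of distributions shows that the stationary pair satisfies~\eqref{eqn:weak}. It lies in $\UU\times\MM_{\nearrow1}$, and $u_0$ is maximal on the support of $\nu$. It is therefore the unique solution of~\eqref{eqn:PDE}.
\end{proof}

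\section{Fluctuations of the Empirical Measure}\label{sec:noise}

Fix $n$ and $\eps$, abbreviate $\mu^n=\mu^{n,\eps}$ and $\beta^n=\beta^{n,\eps}$, and apply Lemma~\ref{lem:linear} to each realization of $\beta^n$:
$$u^n:=u^{\beta^n},\qquad z_t:=\mu_t^n-u_t^n .$$
The functionals $w\mapsto\la\varphi,w_t\ra$ generate the Borel $\sigma$-field of $\VV_T$, so~\eqref{eqn:ubeta} shows that $u^n$ is a random element of $\VV_T$. Because $\mu^n$ and $u^n$ have the same sink, the selection rule cancels from the equation for $z$. The following bounds are therefore uniform in $\eps$.

\begin{prop}\label{prop:noise}
For $t\le T$, bounded Borel $f$ and $\varphi\in\CC_c^\infty(\R)$,
$$
\text{\rm(a)}\ \ \E\la f,z_t\ra^2\le\frac{C\|f\|_\infty^2}n,\qquad
\text{\rm(b)}\ \ \E\sum_{k\in\Z}z_t(I_k)^2\le\frac Cn,\qquad
\text{\rm(c)}\ \ \E\sup_{s\le T}\la\varphi,z_s\ra^2\le\frac{C_\varphi}n .
$$
\end{prop}

\begin{proof}
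For a bounded Borel function $(s,x)\mapsto h_s(x)$, let
$$M_t(h)=\sum_{\tau_l\le t}\la h_{\tau_l},\mu^n_{\tau_l}-\mu^n_{\tau_l-}\ra-\int_0^t\la h_s,\mu^n_s-\beta^n_s\ra\D s .$$
The $l$-th summand is at most $2\|h\|_\infty/n$ in absolute value. Given $\tau_l$ and the history before it, its mean is $\frac1n\la h_{\tau_l},\mu^n_{\tau_l-}-\beta^n_{\tau_l}\ra$. The clock has rate $n$, so the integral is the compensator of the sum. Thus $M(h)$ is a martingale, and
\begin{equation}\label{eqn:M}
\E M_t(h)^2\le4t\|h\|_\infty^2/n .
\end{equation}

(a) Assume $\|f\|_\infty\le1$, fix $t\le T$ and set $h_s=P_{t-s}f$ for $s\le t$. Almost surely the clock does not ring at $t$. Let $N$ be the number of rings before $t$, and write $\sigma_0,\dots,\sigma_{N+1}$ for the times $0,\tau_1,\dots,\tau_N,t$. For $0\le l\le N$, the values of $h$ along particle $i$ at the two ends of the $l$-th interval are
$$p_{i,l}=h_{\sigma_l}(X_i(\sigma_l)),\qquad q_{i,l}=h_{\sigma_{l+1}}(X_i(\sigma_{l+1}-)),$$
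with $X_i(0-)=X_i(0)$. Split $\la h_t,\mu_t^n\ra-\la h_0,\mu^n_0\ra$ into its increments between rings and at rings, and subtract~\eqref{eqn:mild}. The terms with $\beta^n$ cancel, leaving
\begin{equation}\label{eqn:z}
\la f,z_t\ra=\la h_0,z_0\ra+R+M_t(h)+\int_0^t\la h_s,z_s\ra\D s,\qquad R=\frac1n\sum_{i=1}^n\sum_{l=0}^N(q_{i,l}-p_{i,l}).
\end{equation}
Since the initial positions are i.i.d., $\E\la h_0,z_0\ra^2\le1/n$.

To bound $R$, condition on the whole clock. Given also the history up to and including $\sigma_l$, the particles move as independent copies of~\eqref{eqn:SDE} until $\sigma_{l+1}$. Hence $q_{1,l},\dots,q_{n,l}$ are conditionally independent with means $p_{1,l},\dots,p_{n,l}$. It follows that, given the clock, the differences $q_{i,l}-p_{i,l}$ are pairwise orthogonal, and $(q_{i,l}-p_{i,l})^2$ has the same mean as $q_{i,l}^2-p_{i,l}^2$. Regrouping the terms,
$$
n^2\,\E R^2=\E\bigg[\sum_{i=1}^n(q_{i,N}^2-p_{i,0}^2)+\sum_{l=1}^N\sum_{i=1}^n(q_{i,l-1}^2-p_{i,l}^2)\bigg]\le n+\E N=n(1+t).
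$$
The inequality holds because $|h|\le1$ and at most one particle jumps at each ring.

Let $a(t)$ be the supremum of $(\E\la f,z_s\ra^2)^{1/2}$ over $s\le t$ and $\|f\|_\infty\le1$. This function is nondecreasing, and $a(t)\le2\e^t$ by~\eqref{eqn:ubeta}. From~\eqref{eqn:z}, \eqref{eqn:M} and Minkowski's inequality we get $a(t)\le Cn^{-1/2}+\int_0^ta(s)\D s$. Gronwall's lemma proves~(a).

(b) Apply (a) to $f=\sum_k\theta_k\one_{I_k}$ with $\theta_k=\pm1$, and average over independent uniform signs $\theta_k$. The mixed terms vanish.

(c) Apply It\^o's formula to $\varphi(X_i)$ between rings, add the jumps, and subtract~\eqref{eqn:weak} for $(u^n,\beta^n)$:
$$\la\varphi,z_t\ra=\la\varphi,z_0\ra+\int_0^t\la A\varphi,z_s\ra\D s+M_t(\varphi)+\frac1n\sum_{i=1}^n\int_0^t\varphi'(X_i(s))\D W_i(s).$$
Part (a) controls the first two terms, since $A\varphi$ is bounded and Borel. The last two are martingales whose second moments at time $T$ are at most $C_\varphi/n$, so Doob's inequality applies.
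\end{proof}

\section{Stability and Uniqueness of PDE Solutions}\label{sec:stab}

For $u\in\UU$ and $\beta\in\MM_{\nearrow1}$, we measure the failure of complementarity by the \emph{defect}
$$\Delta_T(u,\beta)=\int_0^T\Big(\sup_{x\in\R}u_t(x)-\la u_t,\beta_t\ra\Big)\D t .$$
The integrand is nonnegative, and the defect is zero if $\beta\in\BB^u$.

\begin{prop}\label{prop:stab}
Any two admissible pairs $(u,\beta)$ and $(\tilde u,\tilde\beta)$ satisfy
\begin{align}
\|u-\tilde u\|_{\VV_T}^2&\le C\big(\Delta_T(u,\beta)+\Delta_T(\tilde u,\tilde\beta)\big),\label{eqn:stab}\\
\sup_{t\le T}\Big|\int_0^t\la\varphi,\beta_s-\tilde\beta_s\ra\D s\Big|&\le C_\varphi\|u-\tilde u\|_{\VV_T},\qquad\varphi\in\CC_c^\infty(\R).\label{eqn:stabbeta}
\end{align}
In particular, two solutions of~\eqref{eqn:PDE} in $\UU\times\MM_{\nearrow1}$ coincide.
\end{prop}

\begin{proof}
Let $w=u-\tilde u$. By~\eqref{eqn:energy} and~\eqref{eqn:F},
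$$\|w_t\|_2^2+\int_0^t\|w_s'\|_2^2\D s=2\int_0^t\Big(\la bw_s',w_s\ra+\|w_s\|_2^2+\la w_s,\tilde\beta_s-\beta_s\ra\Big)\D s .$$
We have $2\la bw_s',w_s\ra\le\frac12\|w_s'\|_2^2+2K^2\|w_s\|_2^2$. Since $\beta_s$ and $\tilde\beta_s$ are probability measures,
\begin{align*}
\la w_s,\tilde\beta_s-\beta_s\ra
&=\big(\la u_s,\tilde\beta_s\ra-\la u_s,\beta_s\ra\big)+\big(\la\tilde u_s,\beta_s\ra-\la\tilde u_s,\tilde\beta_s\ra\big)\\
&\le\big(\sup u_s-\la u_s,\beta_s\ra\big)+\big(\sup\tilde u_s-\la\tilde u_s,\tilde\beta_s\ra\big).
\end{align*}
For $t\le T$, we conclude that
$$\|w_t\|_2^2+\frac12\int_0^t\|w_s'\|_2^2\D s\le2\Delta_T(u,\beta)+2\Delta_T(\tilde u,\tilde\beta)+2(K^2+1)\int_0^t\|w_s\|_2^2\D s,$$
and Gronwall's lemma gives~\eqref{eqn:stab}. To get~\eqref{eqn:stabbeta}, subtract the two instances of~\eqref{eqn:weak} and note that $\varphi$ and $A\varphi$ lie in $L^2$.

For two solutions both defects vanish for every $T$, so $u=\tilde u$. Then $\beta$ and $\tilde\beta$ agree on all functions $\one_{[0,t]}(s)\varphi(x)$ by~\eqref{eqn:stabbeta}, and hence are equal.
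\end{proof}

\section{Complementarity Condition and Proof of Theorem~\ref{thm:1}}\label{sec:final}

The following lemma is the only place where we use that particles are removed from the fullest cells.

\begin{lem}\label{lem:defect}
For all $n\in\N$ and $\eps>0$,
$$\E\,\Delta_T(u^n,\beta^n)\le C\Big(\sqrt\eps+\frac1{\eps\sqrt n}\Big).$$
\end{lem}

\begin{proof}
Let $\rho_t=\eps^{-1}\sum_k\mu_t^n(I_k)\one_{I_k}$ be the histogram of the particles. Unless the clock rings at $t$, the measure $\beta^n_t$ is carried by the maximizers of $\rho_t$. In that case $\sup\rho_t=\la\rho_t,\beta^n_t\ra$, and so
$$\sup u^n_t-\la u^n_t,\beta^n_t\ra\le2\|u^n_t-\rho_t\|_\infty .$$
On each cell, compare both $u_t^n$ and $\rho_t$ with the average of $u_t^n$ over that cell. By~\eqref{eqn:sob}, for a.e.~$t$,
$$\|u^n_t-\rho_t\|_\infty\le\sqrt\eps\,\|(u_t^n)'\|_2+\frac1\eps\Big(\sum_{k\in\Z}z_t(I_k)^2\Big)^{1/2}.$$
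Integrate over $[0,T]$ and take expectations. The claim follows from the Cauchy--Schwarz inequality, Lemma~\ref{lem:linear} and Proposition~\ref{prop:noise}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Uniqueness is part of Proposition~\ref{prop:stab}. Take $\eps=\eps_n$ as in the theorem, so that $r_n\to0$. Note also that $r_n\ge n^{-1/6}\ge1/n$.

\emph{Step 1: the density.} Let $\bar u^n=\E u^n$, a Bochner integral in each $\VV_T$, and let $\bar\beta^n=\E\beta^n\in\MM_{\nearrow1}$. Apply~\eqref{eqn:stab} to independent realizations of $(u^n,\beta^n)$ and $(u^m,\beta^m)$. By Jensen's inequality and Lemma~\ref{lem:defect},
$$\|\bar u^n-\bar u^m\|_{\VV_T}^2\le\E\|u^n-\bar u^m\|_{\VV_T}^2\le C(r_n+r_m).$$
Hence there is a deterministic $u$ with $\bar u^m\to u$ in $\VV_T$ for every $T$. Letting $m\to\infty$, and then using Proposition~\ref{prop:noise}(c), we obtain
\begin{equation}\label{eqn:conv}
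\E\|u^n-u\|_{\VV_T}^2\le Cr_n,\qquad\E\sup_{t\le T}\la\varphi,\mu_t^n-u_t\ra^2\le C_\varphi r_n,\quad\varphi\in\CC_c^\infty(\R).
\end{equation}
As the $\mu^n_t$ are probability measures, the second bound shows that $u_t\ge0$ and that $\ell(t):=\int u_t\D x\le1$.

\emph{Step 2: the removal measure.} The measures $\bar\beta^n$ have Lebesgue measure as their time marginal. So a subsequence converges vaguely on $[0,\infty)\times\R$ to a measure $\beta$ whose time marginal is at most Lebesgue measure. In particular, $\beta(\{t\}\times\R)=0$ for all $t$. Taking expectations shows that $(\bar u^n,\bar\beta^n)$ satisfies~\eqref{eqn:weak}, and passing to the limit shows that $(u,\beta)$ does too.

Choose $\chi\in\CC_c^\infty(\R)$ equal to $1$ near $0$, insert $\varphi=\chi(\cdot/L)$ in~\eqref{eqn:weak}, and let $L\to\infty$. Both $\varphi$ and $A\varphi$ tend to $1$ pointwise and boundedly. Dominated convergence gives
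$$0\le1-\ell(t)=\beta([0,t]\times\R)-\int_0^t\ell(s)\D s\le\int_0^t(1-\ell(s))\D s .$$
By Gronwall's lemma $\ell\equiv1$, and then $\beta([0,t]\times\R)=t$. Thus $(u,\beta)$ is admissible, so $u\in\CC([0,\infty),\EE)\subseteq\UU$. The path $\mu_t(\mathrm dx)=u_t(x)\D x$ consists of probability measures and is vaguely continuous, hence weakly continuous.

\emph{Step 3: complementarity.} The function $g(t,x)=\sup u_t-u(t,x)$ is continuous and nonnegative. By Lemma~\ref{lem:defect}, \eqref{eqn:sob} and~\eqref{eqn:conv},
$$\int_{[0,T]\times\R}g\D\bar\beta^n=\E\,\Delta_T(u,\beta^n)\le\E\,\Delta_T(u^n,\beta^n)+2\,\E\int_0^T\|u^n_t-u_t\|_\infty\D t\longrightarrow0 .$$
Vague convergence now gives $\int\psi g\D\beta=0$ for every continuous $\psi\ge0$ of compact support, so $g=0$ $\beta$-a.e. Since $u\ge0$, this says that $\beta\in\BB^u$. Therefore $(u,\beta)$ solves~\eqref{eqn:PDE}.

\emph{Step 4: convergence.} Estimate~\eqref{eqn:rate} follows from~\eqref{eqn:conv} and from~\eqref{eqn:stabbeta} applied to $(u^n,\beta^n)$ and $(u,\beta)$. It remains to pass to the stated topologies. Fix a countable subset of $\CC_c^\infty(\R)$ that is dense in $\CC_0$. Every subsequence has a further subsequence along which, almost surely, the supremum in~\eqref{eqn:rate} tends to $0$ for all $T\in\N$ and all $\varphi$ in this set. The masses being bounded, the same then holds for all $\varphi\in\CC_0$. Fix such an outcome.

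If $t_n\to t$, then $\mu^n_{t_n}\to\mu_t$ vaguely, and hence weakly, because $\mu_t\in\MM_1$. As $\mu$ is continuous, this means that $\mu^n\to\mu$ locally uniformly, which implies $J_1$ convergence. Next, every compactly supported continuous function on $[0,T]\times\R$ is a uniform limit of linear combinations of functions $\one_{[0,t]}(s)\varphi(x)$ with $\varphi\in\CC_0$. So $\beta^n\to\beta$ vaguely on $[0,T]\times\R$, and hence weakly, because all these measures give the strip mass $T$.

We have shown that every subsequence of $(\mu^n,\beta^n)$ has a further subsequence converging almost surely to $(\mu,\beta)$. This is convergence in probability.
\end{proof}

\end{document}
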